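# A short proof of the $\varepsilon^{-4/3}$ lifespan for the stratified 2D inviscid Boussinesq system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurja and Ko proved that perturbations of size $\varepsilon$ in $H^n(\mathbb R^2)$, $n>3$, of a linearly stratified rest state exist for a time of order $\kappa^{1/3}\varepsilon^{-4/3}$. We give a short proof that includes all of the dispersive analysis. It uses no Littlewood–Paley theory, Besov spaces, interpolation, fractional integration or Christ–Kiselev lemma. One additional paragraph lowers the regularity requirement to $n>9/4$. The same proofs apply to the dispersive SQG equation.

## 1. Introduction

For $\kappa>0$, consider on $\mathbb R^2$ the system

$$
\partial_tu+u\cdot\nabla u=-\nabla p-\kappa\rho e_2,\qquad
\partial_t\rho+u\cdot\nabla\rho=\kappa u_2,\qquad
\operatorname{div}u=0. \tag{1}
$$

It says that $(v,\varrho)=(u,\rho-\kappa x_2)$, with pressure $p+\kappa^2x_2^2/2$, solves the inviscid Boussinesq system with gravity $\kappa$. Results for (1) are therefore results on perturbations of the rest state $(0,-\kappa x_2)$. We write $U=(u,\rho)$, $J=(1-\Delta)^{1/2}$ and $\|U\|_{H^s}=\|J^sU\|_{L^2}$.

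**Theorem 1** (Jurja–Ko [JK, Theorem 1.1]). *For every real $n>3$ there is $c_n>0$ with the following property. Let $\kappa,\varepsilon>0$, $\operatorname{div}u_0=0$ and $\|U_0\|_{H^n}\le\varepsilon$. Then (1) has a unique solution $U\in C([0,T];H^n)$ with $U(0)=U_0$, where*

$$T=c_n\,\kappa^{1/3}\varepsilon^{-4/3}.$$

*Moreover, $\|U(t)\|_{H^n}\le2\varepsilon$ on $[0,T]$.*

### Previous results

The energy method gives a lifespan of order $\varepsilon^{-1}$ for $n>2$. Elgindi and Widmayer [EW] proved the sharp $t^{-1/2}$ decay of the linear flow. They deduced the lifespan $\varepsilon^{-4/3}$ for smoother data satisfying $L^1$-type localization assumptions. Jurja and Widmayer [JW] reached $\varepsilon^{-2}$ for localized data of much higher regularity.

Data without localization were treated through Strichartz estimates by Wan and Chen [WC], Wan [W], Takada [Tak], and Angulo-Castillo, Ferreira and Kosloff [AFK1]. Takada covers all $n>2$, with a logarithmic gain over $\varepsilon^{-1}$ (see the comparison in [JK]).

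To my knowledge, Theorem 1 is the best previous result for such data, and [JK] contains its simplest previous proof. The recent paper [DMX] treats a related rotating system. It proves decay using Littlewood–Paley theory and van der Corput's lemma in polar coordinates, and refers to the approach of [W, JK] for data without localization.

### What is new

The main contribution is a simpler proof of Theorem 1. As in [JK], we combine an energy estimate with a space-time estimate and place the nonlinearity in $L^1_tH^{n-1}$. Three observations remove the machinery used there.

1. **The phase is linear on each circle.** If $\xi=r\omega$ with $|\omega|=1$, then
$$x\cdot\xi+t\,\xi_1/|\xi|=(rx+te_1)\cdot\omega .$$
Decay at all frequencies at once thus follows from the decay of the Fourier transform of the circle. This replaces the dispersive estimate that [JK] imports from [EW], which is proved by dyadic decomposition and two-dimensional stationary phase with a degenerate Hessian. The case $x=0$ of this identity is used in [EW] to show sharpness.

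2. **Only an $L^1$ estimate in time is needed.** For this norm, the classical $TT^*$ argument reduces to Cauchy–Schwarz and the local integrability of $|t|^{-1/2}$. The forcing term is handled by Fubini's theorem. This removes $L^p$ interpolation, the Bernstein and Hardy–Littlewood–Sobolev inequalities, and the Christ–Kiselev lemma.

3. **Singular integrals need only act on $H^s$.** We estimate $(u,\rho)$ itself in $W^{1,\infty}$, and every projection falls on the $L^2$ side of the linear estimate. This removes the diagonalization of the nonlinear system, the Besov norms and the Besov product lemma. The proof ends with one scalar inequality.

The method also gives a stronger result, which appears to be new.

**Theorem 2.** *Let $0<\gamma\le1/4$ and $n>2+\gamma$. Then the conclusion of Theorem 1 holds with*

$$T=c_{n,\gamma}\,\kappa^{\gamma/(1-\gamma)}\varepsilon^{-1/(1-\gamma)} .$$

*In particular, Theorem 1 holds for all $n>9/4$, and for every $n>2$ there is a power gain over $\varepsilon^{-1}$.*

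Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves Theorem 2, and Section 5 treats SQG.

### Standard facts used

We quote only the classical $H^n$ local theory and its commutator estimates, on which [JK] also relies. They involve no dispersion.

**Local existence** (for example [AFK1, Theorem 1.1(i)] with $q=2$, stated there for the vorticity). For $n>2$ and $U_0\in H^n$ with $\operatorname{div}u_0=0$, system (1) has a unique maximal solution $U\in C([0,T^*);H^n)$. If $T^*<\infty$, then $\|U(t)\|_{H^n}$ is unbounded on $[0,T^*)$.

**The Kato–Ponce inequality** [KP]. For $s>0$,

$$
\|J^s(fg)-fJ^sg\|_{L^2}\le C\big(\|\nabla f\|_{L^\infty}\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_{L^\infty}\big). \tag{2}
$$

**Friedrichs' lemma.** If $u$ is Lipschitz, the commutators of $u\cdot\nabla$ with standard mollifiers are bounded on $L^2$ by $C\|\nabla u\|_{L^\infty}$ and tend to zero strongly. This only serves to justify the usual energy identity.

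Throughout, constants depend only on the Sobolev exponents and on $\gamma$.

## 2. The linear estimate

Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. With the unitary Fourier transform, set

$$E(t)f(x)=\frac1{2\pi}\int_{\mathbb R^2}e^{i(x\cdot\xi+t\xi_1/|\xi|)}\hat f(\xi)\,d\xi .$$

We use the familiar bound

$$
\Big|\int_{S^1}e^{iy\cdot\omega}\,d\omega\Big|\le C|y|^{-1/2}. \tag{3}
$$

To recall its proof, put $\lambda=|y|$, so that the integral equals $2\int_0^\pi e^{i\lambda\cos\phi}\,d\phi$. The bound is trivial for $\lambda\le1$. Otherwise take $\delta=\lambda^{-1/2}$ and integrate by parts once on $[\delta,\pi-\delta]$. This bounds the integral over $[0,\pi]$ by $2\delta+4/(\lambda\sin\delta)\le C\lambda^{-1/2}$.

**Lemma 3.** *Let $s>1$. For every bounded interval $I$ and every $f\in H^s(\mathbb R^2)$,*

$$\int_I\|E(t)f\|_{L^\infty}\,dt\le C|I|^{3/4}\|f\|_{H^s}.$$

*Proof.* We first show that the kernel

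$$K(t,x)=\int_{\mathbb R^2}e^{i(x\cdot\xi+t\xi_1/|\xi|)}\langle\xi\rangle^{-2s}\,d\xi$$

satisfies

$$|K(t,x)|\le C|t|^{-1/2}\qquad(t\ne0,\ x\in\mathbb R^2). \tag{4}$$

Put $w(r)=r(1+r^2)^{-s}$ and $a=|x|/|t|$. Using polar coordinates, then (3) and $|rx+te_1|\ge|t|\,|ar-1|$, we get

$$
|K(t,x)|=\Big|\int_0^\infty\!\!\int_{S^1}e^{i(rx+te_1)\cdot\omega}\,d\omega\;w(r)\,dr\Big|
\le C|t|^{-1/2}\int_0^\infty\frac{w(r)\,dr}{|ar-1|^{1/2}} .
$$

The last integral is bounded independently of $a$. The region $|ar-1|\ge\frac12$ contributes at most $\sqrt2\int_0^\infty w$, which is finite since $s>1$. On the remaining region use $w(r)\le1/r$ and substitute $z=ar$. Its contribution is at most $\int_{1/2}^{3/2}|z-1|^{-1/2}\,dz/z<\infty$. This proves (4).

Since $\hat f\in L^1$, the map $t\mapsto E(t)f$ is continuous with values in the bounded continuous functions. Hence $\int_I\|E(t)f\|_{L^\infty}dt$ is the supremum of

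$$Z=\Big|\int_I\sigma(t)\,(E(t)f)(x(t))\,dt\Big|$$

over step functions $x:I\to\mathbb R^2$ and $\sigma:I\to\mathbb C$ with $|\sigma|=1$. By Fubini's theorem,

$$
Z=\frac1{2\pi}\Big|\int\hat f(\xi)G(\xi)\,d\xi\Big|,\qquad
G(\xi)=\int_I\sigma(t)\,e^{i(x(t)\cdot\xi+t\xi_1/|\xi|)}\,dt .
$$

Cauchy–Schwarz gives $Z\le\|f\|_{H^s}\|\langle\xi\rangle^{-s}G\|_{L^2}$. Expanding the square and using (4),

$$
\begin{aligned}
\|\langle\xi\rangle^{-s}G\|_{L^2}^2
&=\int_I\!\int_I\sigma(t)\overline{\sigma(t')}\,K\big(t-t',x(t)-x(t')\big)\,dt\,dt'\\
&\le C\int_I\!\int_I|t-t'|^{-1/2}\,dt\,dt'=\tfrac83\,C\,|I|^{3/2}.\qquad\blacksquare
\end{aligned}
$$

## 3. Proof of Theorem 1

Replacing $U(t,x)$ by $\kappa^{-1}U(t/\kappa,x)$ changes $(\kappa,\varepsilon,T)$ into $(1,\varepsilon/\kappa,\kappa T)$. So we may assume $\kappa=1$.

Let $\mathbb P$ act as the Leray projection on $u$ and as the identity on $\rho$. It is an orthogonal projection in every $H^s$. The maximal solution satisfies $U=\mathbb PU$ and

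$$
\partial_tU=LU+F,\qquad LU=\mathbb P(-\rho e_2,\,u_2),\qquad F=-\mathbb P(u\cdot\nabla U).
$$

Since $H^{n-1}$ is an algebra, $F\in C([0,T^*);H^{n-1})$. Define

$$A(t)=\int_0^t\|U(\tau)\|_{W^{1,\infty}}\,d\tau\qquad(0\le t<T^*).$$

This function is $C^1$ by Sobolev embedding. Steps 1 and 2 below are valid for every $n>2$.

### Step 1: Dispersion

Let $\omega=\xi/|\xi|$ and $\omega^\perp=(-\omega_2,\omega_1)$. An element of the range of $\mathbb P$ has Fourier transform $(b\,\omega^\perp,\hat\rho)$ with $b$ scalar. In these coordinates $L$ is the skew-adjoint map

$$(b,\hat\rho)\mapsto\omega_1(-\hat\rho,\,b).$$

It has eigenvalues $\pm i\omega_1$ and orthogonal eigenvectors $(1,\mp i)$. So every $f=\mathbb Pf\in H^m$ splits as $f_++f_-$, with

$$\|f_\pm\|_{H^m}\le\|f\|_{H^m},\qquad e^{tL}f=E(t)f_++E(-t)f_- .$$

Let $m>2$. Lemma 3 with $s=m-1$, applied to the components of $f_\pm$ and $\nabla f_\pm$, gives

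$$
\int_0^\ell\|e^{tL}f\|_{W^{1,\infty}}\,dt\le C\ell^{3/4}\|f\|_{H^m}\qquad(\ell>0). \tag{5}
$$

Now suppose that $\partial_tV=LV+g$ on $I=[t_0,t_1]$, with $V,g\in C(I;\mathbb PH^m)$. Then

$$V(t)=e^{(t-t_0)L}V(t_0)+\int_{t_0}^te^{(t-\tau)L}g(\tau)\,d\tau .$$

Take $W^{1,\infty}$ norms, integrate in $t$, and exchange the two integrals. Applying (5) to $V(t_0)$ and to each $g(\tau)$ gives

$$
\int_I\|V\|_{W^{1,\infty}}\,dt\le C_0|I|^{3/4}\Big(\|V(t_0)\|_{H^m}+\int_I\|g\|_{H^m}\,dt\Big). \tag{6}
$$

### Step 2: Energy

By (2), for $s=n$ and for $s=n-1$,

$$
J^s(u\cdot\nabla U)=u\cdot\nabla J^sU+\Gamma_s,\qquad
\|\Gamma_s\|_{L^2}\le C\|\nabla U\|_{L^\infty}\|U\|_{H^s}. \tag{7}
$$

Apply $J^n$ to the equation and pair it with $J^nU=\mathbb PJ^nU$. The operators $L$ and $u\cdot\nabla$ are skew-symmetric, so

$$\tfrac12\tfrac{d}{dt}\|U\|_{H^n}^2=-\langle\Gamma_n,J^nU\rangle_{L^2}.$$

As usual, one mollifies before pairing and passes to the limit by Friedrichs' lemma. This identity and the two cases of (7) give, for some $C_1=C_1(n)$,

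$$
\tfrac{d}{dt}\|U\|_{H^n}^2\le2C_1A'\,\|U\|_{H^n}^2,\qquad
\|F\|_{H^{n-1}}\le C_1A'\,\|U\|_{H^n}.
$$

Apply Grönwall's lemma to the first inequality, insert the result in the second, and integrate:

$$
\|U(t)\|_{H^n}\le\varepsilon e^{C_1A(t)},\qquad
\int_0^t\|F\|_{H^{n-1}}\,d\tau\le\varepsilon\big(e^{C_1A(t)}-1\big). \tag{8}
$$

### Step 3: Conclusion

Since $n>3$, we may use (6) with $m=n-1$, $V=U$, $g=F$ and $I=[0,t]$. Together with (8), it gives

$$
A(t)\le C_0\,\varepsilon\,t^{3/4}\,e^{C_1A(t)}\qquad(0\le t<T^*). \tag{9}
$$

Let $T=(4C_0C_1\varepsilon)^{-4/3}$. If $C_1A(t)=\log2$ at some $t\in[0,T]\cap[0,T^*)$, then (9) gives $\log2\le\frac12$, which is false. Since $A$ is continuous and $A(0)=0$, we have $C_1A<\log2$ on this whole interval. By (8), $\|U\|_{H^n}\le2\varepsilon$ there. The local theory now gives $T^*>T$, as well as uniqueness. $\blacksquare$

## 4. Lower regularity: proof of Theorem 2

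The condition $n>3$ was needed only because $F$ has one derivative fewer than $U$. We recover most of this derivative by applying (6) on shorter intervals at higher frequencies. This device comes from work on quasilinear wave and dispersive equations by Bahouri–Chemin [BC], Tataru [Tat] and Koch–Tzvetkov [KT]. A trade between lifespan and regularity, obtained by splitting low and high frequencies, appears for rotating fluids in [KPTW].

Again let $\kappa=1$. By Sobolev embedding, (5) also holds with $\ell$ in place of $\ell^{3/4}$. Since $\min(\ell,\ell^{3/4})\le\ell^{1-\gamma}$, estimate (6) holds with $|I|^{1-\gamma}$ in place of $|I|^{3/4}$.

Fix $m$ with $2<m<n-\gamma$. Fix $t<T^*$ and put $M=\varepsilon e^{C_1A(t)}$. For $N=1,2,4,\dots$, let $P_N$ be the sharp Fourier cutoff to $\{N\le\langle\xi\rangle<2N\}$. It commutes with $L$ and $\mathbb P$. By (8), we can cut $[0,t]$ into $N$ intervals $I_1,\dots,I_N$ such that

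$$\int_{I_j}\|F\|_{H^{n-1}}\,d\tau\le M/N .$$

Apply the modified (6) on $I_j$ with $V=P_NU$ and $g=P_NF$. Since $\|U\|_{H^n}\le M$ on $[0,t]$,

$$
\int_{I_j}\|P_NU\|_{W^{1,\infty}}\,d\tau
\le C|I_j|^{1-\gamma}\Big(N^{m-n}M+N^{m-n+1}\frac MN\Big)
=2C|I_j|^{1-\gamma}N^{m-n}M .
$$

Hölder's inequality gives $\sum_j|I_j|^{1-\gamma}\le N^\gamma t^{1-\gamma}$. Also $U=\sum_NP_NU$ in $H^n\subset W^{1,\infty}$. Summing over $j$ and then over $N$, we obtain

$$
A(t)\le C\,t^{1-\gamma}M\sum_NN^{m+\gamma-n}\le C_0'\,\varepsilon\,t^{1-\gamma}e^{C_1A(t)} .
$$

This is (9) with exponent $1-\gamma$. The argument following (9) applies with $T=(4C_0'C_1\varepsilon)^{-1/(1-\gamma)}$. Undoing the scaling gives the stated dependence on $\kappa$. $\blacksquare$

## 5. The dispersive SQG equation

The companion result [JK, Theorem 1.2] concerns

$$
\partial_t\theta+u\cdot\nabla\theta=\kappa\mathcal R_1\theta,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta, \tag{10}
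$$

where $\mathcal R_1$ has symbol $-i\xi_1/|\xi|$. The local existence statement of Section 1 also holds for (10); see for example [AFK2].

**Corollary 4.** *Theorems 1 and 2 hold for (10), with $\theta$ in place of $U$.*

*Proof.* Scale to $\kappa=1$ as before. Put $Qf=(\nabla^\perp(-\Delta)^{-1/2}f,\,f)$, so that $\|Qf\|_{H^s}=\sqrt2\,\|f\|_{H^s}$. Then $U=Q\theta=(u,\theta)$ solves

$$\partial_tU=\mathcal R_1U+F,\qquad F=-Q(u\cdot\nabla\theta).$$

Since $e^{t\mathcal R_1}=E(-t)$, Lemma 3 gives (5) and (6) with $L=\mathcal R_1$. The operator $\mathcal R_1$ is skew-adjoint, so Step 2 applies to the equation for $\theta$, using the last component of (7). This gives (8) for $U$, with $\sqrt2\,\varepsilon$ in place of $\varepsilon$. Step 3 and Section 4 then apply unchanged. $\blacksquare$

## References

[AFK1] V. Angulo-Castillo, L. C. F. Ferreira, L. Kosloff, *Long-time solvability for the 2D inviscid Boussinesq equations with borderline regularity and dispersive effects*, Asymptot. Anal. 137 (2024), 53–84; arXiv:2209.06969.

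[AFK2] V. Angulo-Castillo, L. C. F. Ferreira, L. Kosloff, *Long-time solvability for the 2D dispersive SQG equation with improved regularity*, Discrete Contin. Dyn. Syst. 40 (2020).

[BC] H. Bahouri, J.-Y. Chemin, *Équations d'ondes quasilinéaires et estimations de Strichartz*, Amer. J. Math. 121 (1999), 1337–1377.

[DMX] A. Del Zotto, L. Melzi, H. Xiang, *Extended stability timescales for the 2D3C rotating stratified Boussinesq equations*, arXiv:2610.37013.

[EW] T. M. Elgindi, K. Widmayer, *Sharp decay estimates for an anisotropic linear semigroup and applications to the surface quasi-geostrophic and inviscid Boussinesq systems*, SIAM J. Math. Anal. 47 (2015), 4672–4684.

[JK] C. Jurja, H. Ko, *The effect of linear stratification on the stability of a rest state in the 2D inviscid Boussinesq system*, arXiv:2508.04514.

[JW] C. Jurja, K. Widmayer, *Long-time stability of a stably stratified rest state in the inviscid 2D Boussinesq equation*, arXiv:2408.15154.

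[KP] T. Kato, G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.

[KPTW] H. Ko, B. Pausader, R. Takada, K. Widmayer, *Increased lifespan for 3D compressible Euler flows with rotation*, arXiv:2509.20505.

[KT] H. Koch, N. Tzvetkov, *On the local well-posedness of the Benjamin–Ono equation in $H^s(\mathbb R)$*, Int. Math. Res. Not. 2003, no. 26, 1449–1464.

[Tak] R. Takada, *Long time solutions for the 2D inviscid Boussinesq equations with strong stratification*, Manuscripta Math. 164 (2021), 223–250.

[Tat] D. Tataru, *Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III*, J. Amer. Math. Soc. 15 (2002), 419–442.

[W] R. Wan, *Long time stability for the dispersive SQG equation and Boussinesq equations in Sobolev space $H^s$*, Commun. Contemp. Math. 22 (2020).

[WC] R. Wan, J. Chen, *Global well-posedness for the 2D dispersive SQG equation and inviscid Boussinesq equations*, Z. Angew. Math. Phys. 67 (2016), Art. 104.
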